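# Exact Decay Law of the Loschmidt Echo in the Lyapunov Regime of a Quantum Disordered System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of the averaged fidelity $M(t)$ of a particle in a long-range diffractive random potential, in any dimension $D\ge2$. We map the evolution equation for the fidelity exactly onto a survival problem for a Markov process and solve it with controlled errors. In the Lyapunov regime $M(t)\propto t^{-1/2}e^{-\gamma t}$, where $\gamma$ is independent of the perturbation. For $D=2$ the rate obeys an exact quantization condition built from the levels of the quartic oscillator, which gives $\gamma=0.487\lambda$, with $\lambda$ the classical Lyapunov exponent. We also find the time at which this law ends. For $D=2$ it is $2.05$ times the time at which typical perturbed and unperturbed trajectories separate.

## I. Introduction

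The stability of quantum motion is commonly measured by the fidelity, or Loschmidt echo [1],

$$M(t)=|\langle\psi|e^{i\hat H't}e^{-i\hat Ht}|\psi\rangle|^2, \tag{1}$$

where $\hat H$ and $\hat H'$ are two slightly different Hamiltonians. Jalabert and Pastawski [2] predicted that in a chaotic system $M(t)$ can decay at a perturbation-independent rate, which they identified with the Lyapunov exponent $\lambda$. Adamov, Gornyi and Mirlin [3] found such a regime in a two-dimensional random potential that scatters diffractively. They derived an evolution equation for the averaged fidelity and, assuming a Gaussian solution, obtained $M\propto e^{-ct/\tau_L}$. Here $\tau_L\sim\lambda^{-1}$, and the number $c$ was left undetermined.

Silvestrov, Tworzydło and Beenakker [4] argued that the averaged echo is controlled by the mean inverse stretching factor rather than by $\lambda$, and evaluated the corresponding rate numerically for the kicked rotator. This picture was developed in Ref. [5]. The persistence of the decay beyond the Ehrenfest time was discussed in Refs. [4,6]; see Ref. [7] for reviews. These treatments rely on uncontrolled semiclassical approximations. Rigorous estimates for coherent states reach logarithmic times [8], but do not give a decay law for the average. To our knowledge, the Lyapunov decay in a smooth random potential has not been derived with error bounds, and its rate and prefactor have not been calculated.

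In this paper we solve this problem for the evolution equation of Ref. [3], extended to $D=n+1$ dimensions. For a wave packet of width $\sigma$ we prove that

$$M(t)\simeq A\left(\frac{\ell}{\sqrt2\,\sigma}\right)^{n}\left(\frac{\tau_L}{t}\right)^{1/2}e^{-\gamma t/\tau_L}. \tag{2}$$

The perturbation enters only through the length $\ell$, and the positive numbers $A$ and $\gamma$ depend only on $D$. For $D=2$, $\gamma$ is the smallest root of

$$\prod_{j\ge0}\left(1-\frac{\gamma}{E_j}\right)=\frac12, \tag{3}$$

where $E_j$ are the levels of $-\partial_z^2+z^4/4$. We bound the corrections to Eq. (2) uniformly on a logarithmically long time interval and show that this interval cannot be extended.

Section II contains the model and its probabilistic representation. In Sec. III we solve the limiting problem and derive Eq. (3). Section IV bounds the corrections and lists the resulting regimes. In Sec. V we discuss related work and what remains open.

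## II. Loschmidt echo as a survival probability

For small-angle scattering and times below the transport time, the distance along the path plays the role of time. The transverse motion, $y\in\mathbb R^n$, then obeys $i\partial_t\psi=-\nabla^2\psi/2m+U(y,t)\psi$, with a Gaussian potential that is white in time (Stratonovich convention, $\hbar=1$). We take this reduction from Ref. [3] as our model; see also Ref. [9]. All statements below refer to it.

The perturbed state $\psi'$ evolves in a potential $U'$. Both states start from $(\pi\sigma^2)^{-n/4}e^{-y^2/2\sigma^2}$, with $\sigma$ no smaller than the correlation length $d$. The spatial correlators are $B_c$ for $\langle UU'\rangle$ and $B_c+\delta B$ for $\langle UU\rangle=\langle U'U'\rangle$, where

$$B_c(y)=\frac1{\tau_s}\int dk\,w(k)\cos\frac{k\cdot y}{d},\qquad \delta B(y)=\frac1{\tilde\tau_s}\int dk\,\tilde w(k)\cos\frac{k\cdot y}{d}.$$

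Here $w$ and $\tilde w$ are fixed isotropic probability densities with all moments finite, for example Gaussians. The time $\tau_s$ is the scattering time, and $2/\tilde\tau_s$ is the golden-rule rate.

Put $y_{1,2}=R\pm(\rho_++\rho_-)/2$ and $y_{3,4}=R\pm(\rho_+-\rho_-)/2$, and define

$$G(\rho_+,\rho_-)=\int dR\,\langle\psi(y_1)\psi'(y_2)\psi'^*(y_3)\psi^*(y_4)\rangle .$$

The averaged fidelity is $M=\int d\rho_+\,G(\rho_+,0)$, and Gaussian averaging gives

$$\partial_tG=\frac im\nabla_+\!\cdot\nabla_-G-\mathcal UG, \tag{4}$$

$$\mathcal U=2[\delta B(0)-\delta B(\rho_+)]+\frac2{\tau_s}\int dk\,w\left(1-\cos\frac{k\cdot\rho_+}d\right)\left(1-\cos\frac{k\cdot\rho_-}d\right).$$

Initially $G=(2\pi\sigma^2)^{-n/2}e^{-(\rho_+^2+\rho_-^2)/2\sigma^2}$. For $n=1$, Eq. (4) is the evolution equation of Ref. [3], with $\mathcal U$ in factorized form.

Now write $G=\int dp\,e^{ip\cdot\rho_-}P(\rho_+,p)$. Equation (4) becomes a master equation with nonnegative rates. A particle moves with $\dot\rho_+=p/m$, receives kicks $p\to p+k/d$, and is removed at the rate $2[\delta B(0)-\delta B(\rho_+)]$. Its initial distribution is a normalized Gaussian, and $M(t)$ is exactly its survival probability. In particular, $M(t)$ never increases. This is an exact counterpart, for the present model, of the semiclassical dephasing representation [10].

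With $w_4=\int k_1^4w\,dk$ and $\tilde w_2=\int k_1^2\tilde w\,dk$, we define

$$\frac1{\tau_L^3}=\frac{w_4}{2m^2d^4\tau_s},\qquad a^2=\frac{\tilde\tau_s}{\tilde w_2\tau_L},\qquad b^2=\frac{2\tilde w_2}{w_4}\frac{\tau_s}{\tilde\tau_s},\qquad \ell=ad . \tag{5}$$

The regime of interest, $\tau_s\ll\tilde\tau_s\ll\tau_L$, is $a,b\ll1$. From now on time is measured in units of $\tau_L$, and

$$x=\rho_+/\ell,\qquad q=bdp,\qquad X=(x,q),\qquad r=|X|.$$

The survival probability from the point $X$ is $u(t,X)=e^{tL}1$, where $L=q\cdot\nabla_x+\mathcal J-V$ and

$$\mathcal Jf=\int\frac{dk\,w\,c_k(x)}{w_4}\,\frac{f(x,q+bk)+f(x,q-bk)-2f(x,q)}{b^2},$$

$$V(x)=\int\frac{dk\,\tilde w\,c_k(x)}{\tilde w_2},\qquad c_k(x)=\frac{2[1-\cos(ak\cdot x)]}{a^2}. \tag{6}$$

The fidelity is the average of $u$ over independent centered Gaussians $x$ and $q$. Their standard deviations per component are $\hat\sigma=\sigma/\ell$ and $bd/\sigma\le b$.

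Below, $c$ and $C$ denote positive constants independent of $a,b,\sigma,t,X$. They may depend on an arbitrarily large integer $N$. The sign $\asymp$ means that a ratio lies between two such constants. From Eq. (6),

$$0\le(k\cdot x)^2-c_k\le \tfrac1{12}a^2(k\cdot x)^4,\qquad V\asymp\min(x^2,a^{-2}),\qquad \int dk\,w|k|^jc_k\le C_jV. \tag{7}$$

As $a,b\to0$, $L$ tends to $L_0=\mathcal L-x^2$, where

$$\mathcal L=q\cdot\nabla_x+\mathcal J_0,\qquad \mathcal J_0=\tfrac13\left(x^2\nabla_q^2+2x_ix_j\partial_{q_i}\partial_{q_j}\right). \tag{8}$$

The operator $\mathcal L$ generates the linearized classical motion $\ddot x=\xi(t)x$, with $\xi$ a symmetric white-noise matrix. Writing $\mathbb E_X$ for the average over this motion started at $X$, we define

$$Q_t=\int_0^tx_s^2\,ds,\qquad u_0(t,X)=\mathbb E_Xe^{-Q_t},\qquad \Phi(t)=\mathbb E_{(e,0)}Q_t^{-n/2}, \tag{9}$$

where $e$ is a unit vector. We will see that $\Phi$ is the scaling function of the fidelity.

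We need one short-time estimate. For $t\le1$ let $F=1+c\int_0^tV(x+qs)\,ds$, so that $(\partial_t-q\cdot\nabla_x)F=cV$. Since $V\ge0$ and its Hessian is bounded by 2, we have $|\nabla V|^2\le4V$. Hence $|\nabla_qF|^2\le4cF$, and the $q$-Hessian of $F$ is bounded by $2c$.

It follows that a kick changes $F$ by at most a factor $(1+|k|)^2$. Equation (7) then gives $\mathcal JF^{-N}\le CcVF^{-N}$. For small $c$ we obtain $(\partial_t-L)F^{-N}\ge0$, and therefore $u\le F^{-N}$. The same argument applies to $L_0$. Since $|x+qs|$ is of order $r$ on a fixed fraction of the interval $[0,\frac12]$,

$$u(\tfrac12,X)\le C[(1+r)^{-N}+a^N],\qquad u_0(\tfrac12,X)\le C(1+r)^{-N}. \tag{10}$$

In particular, $Q_{1/2}^{-1}$ has all moments, uniformly over $r=1$.

## III. Loschmidt echo for the linearized motion

### A. Moments of the stretching factor

We can write $\mathcal J_0=\sum_\alpha(S_\alpha x\cdot\nabla_q)^2$, where the $S_\alpha$ form a basis of the symmetric matrices. Commuting $Sx\cdot\nabla_q$ once and twice with $q\cdot\nabla_x$ gives $Sx\cdot\nabla_x-Sq\cdot\nabla_q$ and $-2Sq\cdot\nabla_x$. These fields span all directions at every $X\ne0$, so Hörmander's condition [11] holds.

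Moreover, any two nonzero points can be joined in any given time by a smooth curve $x(t)$ that is linear near its zeros. Such a curve solves $\ddot x=\xi x$ for some smooth symmetric $\xi$. By the support theorem, the direction $\theta=X/r$ is therefore an irreducible diffusion on the sphere, with smooth transition densities. It is uniformly ergodic by Doeblin's theorem.

Under these conditions the following is known [12]. For each real $s$ there is a smooth positive function $h_s$, homogeneous of degree $-s$ and unique up to a factor, such that

$$\mathcal Lh_s=-\gamma(s)h_s. \tag{11}$$

Both $\gamma(s)$ and $h_s$ are analytic in $s$. The function $\gamma(s)$ is concave, $\gamma(0)=0$, and $\gamma'(0)=\lambda$ is the largest Lyapunov exponent. Thus $\mathbb E_Xr_t^{-s}\asymp r^{-s}e^{-\gamma(s)t}$.

The adjoint of $\mathcal L$ is obtained by the reflection $q\to-q$, which we denote by a bar. The integral $\oint d\theta$ of a function of degree $-2n$ is invariant under volume-preserving linear maps. Pairing Eq. (11) with $\bar h_{2n-s}$ therefore gives the known symmetry $\gamma(s)=\gamma(2n-s)$ [13]. We set

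$$\gamma=\gamma(n),\qquad h=h_n,\qquad \epsilon(\kappa)=\gamma-\gamma(n-\kappa)=\beta\kappa^2+O(\kappa^4).$$

Let $\tilde{\mathbb P}$ be the law obtained by weighting paths with $e^{\gamma t}h(X_t)/h(X_0)$. Its generator is $\tilde{\mathcal L}=h^{-1}(\mathcal L+\gamma)h$. The same pairing shows that $\theta$ has the invariant probability measure $\mu\propto\bar hh\,d\theta$ under this law.

The functions $z_\kappa=h_{n-\kappa}/h$ satisfy $\tilde{\mathcal L}z_\kappa=\epsilon(\kappa)z_\kappa$. Their expansion in $\kappa$ has the form

$$z_\kappa=1+\kappa Y+\tfrac12\kappa^2[Y^2+\omega(\theta)]+\dots,\qquad Y=\ln r+\chi(\theta),$$

with smooth $\chi$ and $\omega$. Hence $\tilde{\mathcal L}Y=0$ and $\tilde{\mathcal L}(Y^2+\omega)=2\beta$. Averaging the second identity with $\mu$ gives

$$\beta=\mu\Big[\sum_\alpha(S_\alpha x\cdot\nabla_qY)^2\Big]>0,$$

since $Y$ cannot be independent of $q$. Thus $\gamma(s)$ has a strict maximum at $s=n$, and $0<\gamma<n\lambda$.

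Equation (10) gives $u_0(\frac12)\le Ch$, so $u_0(t)\le Ce^{-\gamma t}h$ for $t\ge\frac12$. Applying the Markov property at time $\frac12$, the Cauchy–Schwarz inequality and Eq. (10) once more, we find

$$u_0(t,X)\le C\min(1,e^{-\gamma t}r^{-n})\,(1+r)^{-N},\qquad t\ge\tfrac12. \tag{12}$$

### B. Decay rate in two dimensions

For $n=1$ put $f(z)=h_s(1,z)$. Equation (11) reads

$$f''-z^2f'-szf+Ef=0,\qquad E=\gamma(s). \tag{13}$$

By uniqueness, $h_s(-X)=h_s(X)$. Therefore $f\simeq h_s(0,1)|z|^{-s}$, with the same coefficient at both ends of the line. This is the boundary condition of Ref. [14].

The substitution $f=e^{z^3/6}\varphi$ turns Eq. (13) into

$$\left[-\partial_z^2+\tfrac14z^4+(s-1)z\right]\varphi=E\varphi. \tag{14}$$

Let $E_0(s)<E_1(s)<\dots$ be the ordinary $L^2$ levels of this operator.

For any $E$, consider the solution of Eq. (13) with $f\simeq z^{-s}$ at $+\infty$. Define $\mathcal D(E,s)$ by its behavior $f\simeq\mathcal D|z|^{-s}$ at $-\infty$. Then $\mathcal D$ is the Wronskian of two decaying solutions of Eq. (14): $z^{-s}e^{-z^3/6}$ at $+\infty$, and $|z|^{s-2}e^{z^3/6}$ at $-\infty$. This Wronskian is an entire function of $E$ of order $3/4$, with simple zeros at the $E_j(s)$ [15]. By Hadamard's theorem,

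$$\mathcal D(E,s)=\mathcal D(0,s)\prod_j\left[1-E/E_j(s)\right].$$

At $E=0$, Eq. (13) is Kummer's equation in the variable $z^3/3$ (compare Ref. [16]). With $\alpha=s/3$, the required solution is given by

$$3^{\alpha}f=\frac{\Gamma(\frac13)}{\Gamma(\alpha+\frac13)}\,{}_1F_1\!\left(\alpha;\tfrac23;\tfrac{z^3}3\right)+\frac{\Gamma(-\frac13)}{\Gamma(\alpha)}\,\frac z{3^{1/3}}\,{}_1F_1\!\left(\alpha+\tfrac13;\tfrac43;\tfrac{z^3}3\right).$$

Using ${}_1F_1(\alpha;\nu;-y)\simeq y^{-\alpha}\,\Gamma(\nu)/\Gamma(\nu-\alpha)$ for $y\to+\infty$, we get

$$\mathcal D(0,s)=\frac{\sin\pi(\alpha+\frac13)+\sin\pi\alpha}{\sin(\pi/3)}=2\cos\frac{\pi(s-1)}3 .$$

The boundary condition is $\mathcal D=1$. We thus obtain the quantization condition

$$2\cos\frac{\pi(s-1)}3\,\prod_{j\ge0}\left(1-\frac{\gamma(s)}{E_j(s)}\right)=1, \tag{15}$$

understood as a limit at the zeros of the cosine. Since Eq. (14) has a positive solution at $E=\gamma(s)$, the relevant root lies below $E_0(s)$. There $\mathcal D$ decreases monotonically from $\infty$ to $0$, so this root is unique. Setting $s=1$ gives Eq. (3).

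As a check, we differentiate Eq. (15) at $s=0$ and find $\lambda\sum_jE_j(0)^{-1}=\pi/\sqrt3$. The sum is the trace of the Green's function of Eq. (14),

$$\sum_jE_j(0)^{-1}=\iint_{y<z}e^{(y^3-z^3)/3}\,dy\,dz=\tfrac13\sqrt\pi\,12^{1/6}\,\Gamma(\tfrac16).$$

This reproduces the known exponent of the white-noise model [17],

$$\lambda=(3/2)^{1/3}\sqrt\pi/\Gamma(\tfrac16)=0.3645.$$

Equation (3) can be solved by hand. We have $E_j(1)=4^{-1/3}e_j$, where $e_j$ are the levels of $-\partial_z^2+z^4$. The published values [18] are $e_0=1.06036$, $e_1=3.79967$, $\sum e_j^{-1}=2.28991$ and $\sum e_j^{-2}=0.99632$. For $g=4^{1/3}\gamma$, the logarithm of Eq. (3) becomes

$$-\ln(1-g/e_0)+1.34683\,g+0.05347\,g^2+\mathcal R=\ln2,\qquad 0<\mathcal R<\frac{0.107\,g^3}{3(e_1-g)}.$$

Near the root $\mathcal R<2.3\times10^{-4}$, so $g=0.2819\pm0.0001$. Therefore

$$\gamma=0.1776=0.487\,\lambda\qquad(D=2). \tag{16}$$

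### C. Power-law prefactor

We return to general $n$ and prove that

$$\Phi(t)\simeq A\,t^{-1/2}e^{-\gamma t},\qquad t\to\infty. \tag{17}$$

The reason is that $Y=\ln r+\chi$ has no drift under $\tilde{\mathbb P}$, so surviving amounts to keeping an unbiased random walk below a barrier.

*Survival under the weighted law.* Let $\zeta$ be the time of removal, which occurs at the rate $x^2$, and let $r_{\max}=\sup_{t<\zeta}r_t$. Equation (10) and the Cauchy–Schwarz inequality give $\tilde{\mathbb P}_X(\zeta>1)\le C(1+r)^{-N}$.

Take $\rho\ge1+r$. To reach the radius $\rho^2$, a path must first reach $\rho$. It must then either survive for a unit time or expand by a factor $\rho$ within that time. Both events have probability $O(\rho^{-N})$, the second because $\ln r_t$ has bounded drift and diffusion coefficients. Hence $\tilde{\mathbb E}_Xr_{\max}\le C(1+r)^2$.

Dynkin's formula for $z_1\asymp r$, with $\epsilon(1)>0$, then yields

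$$\tilde{\mathbb E}_X[r_\zeta^{-1};\zeta<\infty]=\tilde{\mathbb E}_X\int_0^\zeta\frac{x_t^2}{r_t}\,dt\le\tilde{\mathbb E}_X\int_0^\zeta r_t\,dt\le C(1+r)^2. \tag{18}$$

For $0<\kappa\le\frac14$ we stop the martingale $e^{-\epsilon t}z_\kappa(X_t)$ at $\zeta$. It is dominated by $C(1+r_{\max})$, so

$$1-\tilde{\mathbb E}_Xe^{-\epsilon\zeta}=\tilde{\mathbb E}_X\{e^{-\epsilon\zeta}[z_\kappa(X_\zeta)-1]\}-[z_\kappa(X)-1]. \tag{19}$$

Since $|z_\kappa-1|\le C\kappa(r^{1/2}+r^{-1/2})$, the right side is $O(\kappa)$, and $\zeta$ is almost surely finite. By dominated convergence, the right side divided by $\kappa$ tends to

$$\Psi(X)=\tilde{\mathbb E}_XY(X_\zeta)-Y(X).$$

This function is nonnegative and tends to $+\infty$ as $r\to0$. Since $\epsilon\simeq\beta\kappa^2$, Karamata's Tauberian theorem for monotone functions [19] gives

$$\sqrt{\pi\beta t}\;\tilde{\mathbb P}_X(\zeta>t)\to\Psi(X). \tag{20}$$

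Equation (19) at $\epsilon=1/t$ also bounds the left side of Eq. (20) by $C(r^{-1/2}+r^2)$. One further unit time step improves this bound to $Cr^{-1/2}(1+r)^{-N}$. We may therefore integrate Eq. (20) against $h\,dX$.

*Average over the initial direction.* The linear flow preserves volume, and the noise is invariant under time reversal. Reversing the paths gives

$$e^{\gamma t}\int\bar h\,u_0(t)\,dX=\int h\,\tilde{\mathbb P}_X(\zeta>t)\,dX. \tag{21}$$

Define $\phi_t(\theta)=e^{\gamma t}\,\mathbb E_X[Q_t^{-n/2}]/h(X)$, which depends only on the direction of $X$. The radial integration turns the left side of Eq. (21) into $\frac12\Gamma(\frac n2)\oint\bar hh\,\phi_t\,d\theta$. Hence

$$\mu(\phi_t)\simeq A't^{-1/2},\qquad A'=\frac{2\int h\Psi\,dX}{\Gamma(\frac n2)\sqrt{\pi\beta}\,\oint\bar hh\,d\theta}>0. \tag{22}$$

*Removal of the average.* Let $\tilde P_s$ be the semigroup of $\theta$ under $\tilde{\mathbb P}$. Differentiating $(Q_{t+K}-Q_s)^{-n/2}$ with respect to $s$ and using the Markov property, we get

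$$\phi_{t+K}=\tilde P_K\phi_t-\int_0^K\tilde P_sS_{t+K-s}\,ds,\qquad S_t=\frac{n\,e^{\gamma t}x^2}{2h(X)}\,\mathbb E_XQ_t^{-n/2-1}\ge0. \tag{23}$$

For $s\ge\delta>0$, the density of $\tilde P_s$ with respect to $\mu$ is bounded by a constant $C_\delta$. Equations (22) and (23) therefore give $\sup\phi_t\le Ct^{-1/2}$. The inequality $Q_t^{-n/2-1}\le Q_1^{-1}(Q_t-Q_1)^{-n/2}$ then gives $\sup S_t\le C\sup\phi_{t-1}\le Ct^{-1/2}$.

In the integral in Eq. (23), the range $s<\delta$ contributes at most $C\delta t^{-1/2}$. The rest contributes at most

$$C_\delta\int_0^K\mu(S_{t+K-s})\,ds=C_\delta[\mu(\phi_t)-\mu(\phi_{t+K})]=o(t^{-1/2}).$$

By uniform ergodicity, $|\tilde P_K\phi_t-\mu(\phi_t)|\le\varepsilon_Kt^{-1/2}$, where $\varepsilon_K\to0$ as $K\to\infty$. Taking $t\to\infty$, then $\delta\to0$ and $K\to\infty$, we find $\phi_t\simeq A't^{-1/2}$ uniformly in $\theta$. This proves Eq. (17), with $A=h(e,0)A'$.

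## IV. Loschmidt echo for diffractive scattering

Convergence of $u$ to $u_0$ at fixed time would not justify Eq. (2) at logarithmically long times, where the fidelity is itself small. We need an error bound that decays together with the signal. Define

$$t_*=\frac n\gamma\ln\frac1b ,$$

fix a time $T$ with $1\le T\le t_*$, and put $\eta=be^{\gamma T/n}\le1$.

*Regularity of $u_0$.* The rescaled function $f(t,X')=u_0(t,rX')$ solves $(\partial_t-\mathcal L)f=-r^2x'^2f$. On nested neighborhoods of $|X'|=1$, Hörmander's estimate [11] states that, for some fixed $\delta>0$,

$$\|f\|_{H^{j+\delta}(\text{inner})}\le C\left(\|(\partial_t-\mathcal L)f\|_{H^j(\text{outer})}+\|f\|_{H^j(\text{outer})}\right).$$

A finite number of iterations bounds four derivatives of $f$ by its supremum, times a fixed power of $1+r$. Equation (12) absorbs this power. Thus

$$r^j|\nabla^ju_0(t,X)|\le C\min(1,e^{-\gamma t}r^{-n})\,(1+r)^{-N},\qquad t\ge1,\quad j\le4. \tag{24}$$

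*Difference of the generators.* Let $[f]$ be the largest value of $r^j|\nabla^jf|$, $j\le4$, within a distance $r/2$ of $X$. For $r\ge2b$,

$$|(\mathcal J-\mathcal J_0)f|\le C\left(a^2V+b^2/r^2\right)[f]+C(b/r)^{n+2}\sup|f|. \tag{25}$$

Indeed, replacing $c_k$ by $(k\cdot x)^2$ in the second-order term costs $C\min(a^2x^2,1)[f]\le Ca^2V[f]$, by Eq. (7). The Taylor remainder for $b|k|\le r/2$ is at most $C(b/r)^2[f]$. The range $b|k|>r/2$ is controlled by the moments of $w$.

Let $H=\min(h,C_0b^{-n})$, where $C_0$ is the maximum of $h$ on the unit sphere. Then $H=h$ for $r\ge b$, and $H\asymp(b+r)^{-n}$. Equations (11) and (25) give

$$LH\le(-\gamma+Cb^2/r^2+Ca^2V-V)H.$$

For small $a$, the removal term $-V$ thus absorbs the nonlinear corrections. Choosing $K=C\sqrt T$ with a large enough constant, we obtain

$$LH\le-(\gamma'+V/2)H\quad\text{for } r\ge Kb,\qquad\gamma'=\gamma-\gamma/2T. \tag{26}$$

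*The error equation.* The difference $v=u-u_0$ obeys $(\partial_t-L)v=(L-L_0)u_0$. For $1\le t\le T$ and $r\ge Kb$, Eqs. (24) and (25) imply

$$|(L-L_0)u_0|\le C(a^2V+\eta)\,e^{-\gamma t}H. \tag{27}$$

Here we used three elementary bounds:

$$(x^2-V)(1+r)^{-4}\le Ca^2V,\qquad \frac br\min(1,e^{-\gamma t}r^{-n})\le\eta e^{-\gamma t}r^{-n},\qquad b^n\le\eta e^{-\gamma t}.$$

The second follows from $\min(1,y)\le y^{1-1/n}$. Inside the ball $r\le Kb$ it is enough to note that

$$|v|\le1\le CK^n\eta e^{-\gamma t}H. \tag{28}$$

It remains to bound $v$ at $t=1$. For $t\le1$, $Q_t$ is a nonnegative quadratic form in $X$ whose coefficients have all moments. The derivatives of $u_0$ are therefore bounded, and $|(L-L_0)u_0|\le C(a^2+b^2)(1+r^2)^2$. Since $L(1+r^2)^2\le C(1+r^2)^2$, Duhamel's formula gives $|v(1)|\le C(a^2+b^2)(1+r)^4$.

On the other hand, Eq. (10) gives $|v(1)|\le C[(1+r)^{-2n-4}+a^N]$. Taking the geometric mean of the two $r$-dependent terms, we get

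$$|v(1,X)|\le C(a+b)H+Ca^N. \tag{29}$$

*Comparison.* Consider the function

$$W=C_*[a+\eta(K^n+t)]\,e^{-\gamma't}H+C_*a^Nu(t-1,X).$$

Its last term is annihilated by $\partial_t-L$. By Eq. (26), $(\partial_t-L)W\ge C_*(\eta+aV/2)e^{-\gamma't}H$ outside the ball. For large $C_*$ this exceeds the source (27), and $W$ also exceeds the boundary and initial values (28) and (29).

Dynkin's formula for the jump process, stopped on entering the ball, then gives $|v|\le W$. Since $e^{-\gamma'T}=e^{\gamma/2}e^{-\gamma T}$,

$$|v(T)|\le C(a+T^n\eta)e^{-\gamma T}H+Ca^Nu(T-1).$$

The same inequality at earlier times, combined with Eq. (12), shows that

$$u(t)\le C(1+T^n\eta)e^{-\gamma t}H+Ca^Nu(t-1),\qquad 1\le t\le T.$$

We iterate this in unit steps, taking $a$ so small that $Ca^Ne^\gamma\le\frac12$. The remainder is $(Ca^N)^{\lfloor T\rfloor}$. As $N$ is arbitrary, we may rename it and obtain

$$|u(T,X)-u_0(T,X)|\le C(a+T^n\eta)\,e^{-\gamma T}H(X)+a^{NT}. \tag{30}$$

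*Average over the wave packet.* The average of $H$ is at most $C\hat\sigma^{-n}\Lambda$, where $\Lambda=\ln(\hat\sigma/b)$.

Next we replace the initial value of $q$ in $u_0$ by zero. For $|x|\ge b$, Eq. (24) bounds the change by $C(|q|/b)\,\eta e^{-\gamma T}|x|^{-n}$. The region $|x|<b$ has volume $Cb^n\le C\eta e^{-\gamma T}$. The total change is therefore at most $C\hat\sigma^{-n}\Lambda\eta e^{-\gamma T}$.

By isotropy and linearity, the remaining Gaussian integral over $x$ is

$$\mathbb E_{(e,0)}(1+2\hat\sigma^2Q_T)^{-n/2}=(2\hat\sigma^2)^{-n/2}\left[\Phi(T)+O(a^2e^{-\gamma T})\right].$$

In the last step we used $\hat\sigma\ge1/a$ and $\mathbb E\,Q_T^{-n/2-1}\le Ce^{-\gamma T}$, which follows from Eq. (12) by radial integration.

We arrive at the main result. For every $N$ there are constants $a_0$ and $C$ such that, for all $a\le a_0$, $b<1$, $\sigma\ge d$ and $1\le t\le t_*$,

$$\boxed{\;\left|M(t)-\Big(\frac\ell{\sqrt2\,\sigma}\Big)^n\Phi(t)\right|\le C\Big(\frac\ell\sigma\Big)^n\Lambda\left[a+t^ne^{-\gamma(t_*-t)/n}\right]e^{-\gamma t}+a^{Nt}.\;} \tag{31}$$

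*A lower bound at later times.* The survival probability is at least the probability of experiencing neither a kick nor removal. The total rate of these events is at most $Cx^2/b^2$. Averaging $\exp[-Cb^{-2}(tx^2+t^3q^2)]$ over the packet gives, for all $t\ge1$,

$$M(t)\ge c\,(\ell/\sigma)^n\,e^{-\gamma t_*}\,t^{-2n}. \tag{32}$$

We can now list the regimes. Let $a$ and $b$ vanish as powers of $\tau_s/\tau_L$, as they do for $\tilde\tau_s=\sqrt{\tau_s\tau_L}$. Let $\sigma/d$ grow at most as a power of $\tau_L/\tau_s$, and fix $\delta>0$.

1. **Crossover regime, $t\sim1$.** The fidelity is $M\simeq(\ell/\sqrt2\sigma)^n\Phi(t)$, and $\Phi$ does not depend on the shape of either correlator. At small arguments $\Phi\simeq t^{-n/2}$, which for $n=1$ is the pre-Lyapunov power law of Ref. [3].

2. **Lyapunov regime, $1\ll t\le(1-\delta)t_*$.** By Eqs. (17) and (31), Eq. (2) holds with a relative error that vanishes uniformly. For $D=2$, in the original units,
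$$M(t)\simeq A\,\frac d\sigma\left(\frac{\tilde\tau_s}{2\tilde w_2t}\right)^{1/2}e^{-\gamma t/\tau_L},\qquad \gamma=0.1776 .$$

3. **End of the exponential decay.** By Eq. (32), $M$ exceeds the right side of Eq. (2) by a diverging factor for $t\ge(1+\delta)t_*$. Thus $t_*$ is sharp to leading order.

The perturbation first displaces a classical trajectory by a distance of order $bd$. A typical separation then grows to $d$ in the time $t_E=\lambda^{-1}\ln(1/b)$, which is where the Lyapunov regime was terminated in Ref. [3]. We find instead $t_*/t_E=n\lambda/\gamma$. This ratio exceeds unity in every dimension and equals $2.05$ for $D=2$.

## V. Conclusions

We have obtained the asymptotic law (2) for the Loschmidt echo in a long-range diffractive potential, together with the error bound (31) and the duration of the law. In two dimensions the rate follows from Eq. (3) and is slightly less than half the Lyapunov exponent. This establishes, for the present model, the role of the inverse stretching factor proposed in Ref. [4], and supplements it with a factor $t^{-1/2}$. In $D$ dimensions the relevant moment of the stretching factor has order $-(D-1)$.

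The Gaussian ansatz of Ref. [3] cannot give these results, because it assigns a single rate to all measures of the separation. For $n=1$ the second moments of Eq. (8) close and give $\partial_t^3\,\mathbb Ex^2=4\,\mathbb Ex^2$. The root-mean-square separation thus grows at the rate $0.794$, the typical separation grows at the rate $0.365$, and the fidelity decays at the rate $0.178$.

Several ingredients have counterparts elsewhere. Functionals like $u_0$ govern the decay of a passive scalar in a random linear flow, where rare weakly stretched trajectories also determine the rate [20]. Power-law factors like that in Eq. (17) are known for exponential functionals of Brownian motion [21].

Equation (15) also determines the generalized Lyapunov exponent of the one-dimensional white-noise Schrödinger operator at zero energy. That spectral problem was formulated in Ref. [14], and an explicit secular equation was found for Cauchy disorder in Ref. [22]. The quartic operator is known to control the probability that the solution has no zeros [23]. We have not found the closed condition (15) in the literature.

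Our results concern Eq. (4). Its derivation from a static $D$-dimensional potential, including the neglect of longitudinal fluctuations, is not proved here. We have no closed form for the amplitude $A$, nor for $\gamma$ when $D\ge3$; they are specified by Eqs. (22) and (11). Finally, the crossover to golden-rule decay at $\tilde\tau_s\sim\tau_L$ lies outside Eq. (31). The representation of Sec. II remains exact there and offers a starting point for that problem.
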